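\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator*{\colim}{colim}
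\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Sg}{\mathrm{Sg}}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}

\begin{document}

\title{Weibel's conjecture fails for wild stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $K$-groups of a noetherian scheme vanish below minus its dimension. We show
that this does not extend to wild Deligne--Mumford stacks. For every prime~$p$,
the classifying stack of~$\bbZ/p$ over a suitable artinian ring has nonzero
$K$-groups in any prescribed finite range of negative degrees, and over a
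suitable one-dimensional noetherian domain its $K$-theory is not bounded below.
It follows that, in positive characteristic, the $G$-equivariant form of
Weibel's conjecture holds exactly when the affine algebraic group~$G$ is
linearly reductive. The examples come from a formula which expresses these
$K$-groups, over a complete intersection, by means of a hypersurface.
\end{abstract}

\maketitle

\tableofcontents

%------------------------------------------------------------------------------
\section*{Introduction}
%------------------------------------------------------------------------------

Negative $K$-groups record the singularities of a space, and a basic question
about them is how far down they can go. Weibel~\cite[2.9]{Weibel80} proposed
that the dimension sets the limit. The answer is known for schemes and for a
large class of algebraic stacks. We begin by recalling these two results.

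\begin{Thm*}[Weibel's conjecture for schemes {\cite[Thm.\,B]{KST}}]
If $X$ is a noetherian scheme of finite dimension, then $K_{-i}(X)=0$ for all
$i>\dim X$.
\end{Thm*}

\begin{Thm*}[Weibel's conjecture for nice stacks {\cite[Thm.\,D and 5.3.1]{BKRS}}]
Let $\cX$ be a noetherian algebraic stack with affine diagonal, which has an
fppf cover by a noetherian scheme of dimension~$d$. Suppose that each stabilizer
is \emph{nice}, that is, an extension of a finite \'etale group of invertible
order by a group of multiplicative type. Then $K_{-i}(\cX)=0$ for all $i>d$.
\end{Thm*}

In characteristic~$p$, the hypothesis on stabilizers is a serious restriction.
It excludes all wild Deligne--Mumford stacks, and with them the equivariant
$K$-theory of finite groups of order divisible by~$p$. It also excludes the
equivariant $K$-theory of~$\mathrm{GL}_2$. The hypothesis is essential to the
known proofs, but the simplest tests do not suggest that it is essential to the
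statement. Regular stacks have no negative $K$-groups, wild or not, and the group
ring $R[\bbZ/p]$ obeys the same bound as the commutative noetherian ring~$R$.

We prove that the statement is false for wild stacks, and that no other function
of the dimension can take the place of~$d$. The failure occurs for every affine
algebraic group in characteristic~$p$ which the second theorem does not cover.

%------------------------------------------------------------------------------
\section{Statement of results}
%------------------------------------------------------------------------------

As in~\cite{BKRS}, the $K$-theory $K(\cX)$ of an algebraic stack is the
nonconnective $K$-theory of its perfect complexes. For a group scheme~$G$ acting
on a scheme~$X$ we put $K^G(X)=K([X/G])$. Throughout the paper, $k$ is a field of
characteristic $p>0$ and $H$ is either of the $k$-group schemes $\bbZ/p$
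and~$\alpha_p$. For a commutative $k$-algebra~$R$ we write
\[
BH_R=[\Spec R/H],
\]
where $H$ acts trivially. When $H=\bbZ/p$ this is a separated Deligne--Mumford
stack with coarse space~$\Spec R$, and its vector bundles are the representations
of~$\bbZ/p$ on finitely generated projective $R$-modules. The first
counterexamples have dimension zero.

\begin{Thm}
\label{thm:artin}%
Let $m\geq2$ and consider the artinian local ring
\[
R=k[x_1,z_1,\dots,x_m,z_m]\big/(x_jz_j,\ x_j^2+z_j^2\ :\ 1\leq j\leq m).
\]
Then the group $K_{-i}(BH_R)$ is infinite for every $i$ with $1\leq i\leq 2m-2$.
\end{Thm}

For $k=\bbF_2$ and $m=2$, this says that $K_{-1}$ and $K_{-2}$ are infinite for
the representations of a group with two elements over a finite ring. Nilpotent
elements in~$R$ are not the cause, and a single stack can have nonzero $K$-groups
in all sufficiently negative degrees:

\begin{Thm}
\label{thm:unbounded}%
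Suppose that $k$ is algebraically closed and let $d\geq1$. There is a noetherian
domain~$R$ of dimension~$d$ over~$k$, locally a complete intersection and normal
if $d\geq2$, such that
\[
K_{-i}(BH_R)\neq0\qquad\text{for every }i>d.
\]
\end{Thm}

The ring of Theorem~\ref{thm:unbounded} is not of finite type over~$k$. If one
asks for nonvanishing in one given degree, it can be replaced by the coordinate
ring of a variety. One can also arrange that the generic stabilizer is trivial.
See Examples~\ref{exa:variety} and~\ref{exa:orbifold}. Together with~\cite{BKRS},
the two theorems decide the equivariant form of Weibel's conjecture in positive
characteristic.

\begin{Thm}
\label{thm:equivariant}%
For an affine group scheme~$G$ of finite type over~$k$, the following are
equivalent.
\begin{enumerate}[\rm(i)]
\item
\label{it:lr}%
The group $G$ is linearly reductive.
\item
\label{it:weibel}%
We have $K^G_{-i}(X)=0$ for every separated noetherian $G$-scheme~$X$ of finite
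dimension and every $i>\dim X$.
\item
\label{it:bounded}%
The spectrum $K^G(X)$ is bounded below for every affine noetherian
$G$-scheme~$X$ of finite dimension.
\item
\label{it:one}%
There is an $i\geq1$ such that $K^G_{-i}(X)=0$ for every affine $G$-scheme~$X$
of finite type over~$k$ with $\dim X\leq\dim G$.
\end{enumerate}
\end{Thm}

Thus all of \eqref{it:weibel}--\eqref{it:one} fail for $\mathrm{SL}_2$, for
$\mathrm{GL}_2$, for~$\bbG_a$, and for every finite group of order divisible
by~$p$. The invariant which the dimension overlooks is the \emph{codimension} of
the singularities, in the sense of the number of defining equations. Our main
technical result makes this precise.

\begin{Thm}[See Thm.\,\ref{thm:formula}, Cor.\,\ref{cor:bound} and Thm.\,\ref{thm:main}]
\label{thm:intro-formula}%
Let $Q$ be a regular local $k$-algebra and let $R=Q/(f_1,\dots,f_n)$ be its
quotient by a regular sequence, with $n\geq1$. Put $d=\dim R$ and consider the
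hypersurface
\[
W=\{\,y_0t^p+y_1f_1+\dots+y_nf_n=0\,\}\ \subset\ \bbP^n_{Q[t]}.
\]
\begin{enumerate}[\rm(a)]
\item
For $i>d$ we have $K_{-i}(BH_R)\cong\colim_Z K_{-i-1}(W\on Z)$, where $Z$ runs
through the closed subsets of~$W$ which consist of singular points and do not
meet the hyperplane $y_0=0$.
\item
We have $K_{-i}(BH_R)=0$ for $i>d+2n$.
\item
Suppose that $Q$ is the local ring at the origin of an affine space of even
dimension, that the $f_l$ vanish to order at least two, that the quadratic part
of~$f_1$ is hyperbolic, and that $R$ is regular away from its closed point. Then
$K_{-i}(BH_R)$ is infinite for $d<i\leq n-2$.
\end{enumerate}
\end{Thm}

Here is why one should expect~(c). A perfect complex on~$BH_R$ is a complex of
modules over $R[t]/(t^p)$ which is perfect over~$R$. Such a complex has a support
variety, which for artinian~$R$ is a closed subset of~$\bbP^n_k$. Perfection
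over~$R$ means that this subset avoids a hyperplane, so it is finite. Each closed
point of the complementary affine space therefore contributes a direct summand to
$K$-theory. Near a well-chosen point, Kn\"orrer periodicity removes the variables
of~$Q$ and leaves a nilpotent thickening of~$\bbA^n_k$. The units of this
thickening carry the local cohomology group $H^n_{\{0\}}(\bbA^n_k,\cO)$ into
degree~$2-n$.

Let us place this among earlier results. Before~\cite{KST}, Weibel's conjecture
was proved for varieties in characteristic zero in~\cite{CHSW}, after inverting
the residue characteristic in~\cite{Kelly14}, and for homotopy $K$-theory
in~\cite{KerzStrunk}. The problem of extending it to stacks was put forward by
Hoyois and Krishna~\cite{HoyoisKrishna}, who treated homotopy $K$-theory for tame
stacks and some more general ones. The theorem of Bachmann, Khan, Ravi and
Sosnilo recalled above is the closest result to ours, and it supplies the
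implication \eqref{it:lr}$\Rightarrow$\eqref{it:weibel} in
Theorem~\ref{thm:equivariant}. Twisted $K$-theory is treated
in~\cite{Stapleton}. Counterexamples to Weibel's conjecture are also the subject
of a recent preprint of Kelly~\cite{Kelly26}. We have not had access to its text
and make no comparison with it; nothing below depends on it.

Several of our tools are borrowed. The passage from a complete intersection to a
hypersurface is Orlov's theorem~\cite{Orlov06}, which extends Kn\"orrer
periodicity~\cite{Knoerrer}. Reading supports on that hypersurface is the point
of view of Stevenson~\cite{Stevenson} and Burke--Walker~\cite{BurkeWalker},
following Avramov--Buchweitz~\cite{AvramovBuchweitz}. Negative $K$-groups are
related to singularity categories in~\cite{Orlov11,PavicShinder}. The ring in
Theorem~\ref{thm:unbounded} is assembled from its local rings by a construction
of Hochster~\cite{Hochster}.

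Section~\ref{se:recall} collects the background, Section~\ref{se:main} proves
Theorem~\ref{thm:intro-formula}, and Section~\ref{se:appl} deduces the other three
theorems.

%------------------------------------------------------------------------------
\section{Recalling singularity categories and their \texorpdfstring{$K$}{K}-theory}
\label{se:recall}%
%------------------------------------------------------------------------------

\begin{Conv}
Derived categories are stable $\infty$-categories and functors between them are
derived. For a noetherian scheme~$X$, we write $\Db(X)$ for the complexes with
bounded coherent cohomology and $\Perf(X)$ for the perfect ones. A subscript~$Z$
selects the complexes supported on the closed subset~$Z$, and
$K(X\on Z)=K(\Perf_Z(X))$.
\end{Conv}

\begin{Rem}
\label{rem:K}%
Besides Weibel's conjecture for schemes, we use the following properties of
nonconnective $K$-theory.
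\begin{enumerate}[\rm(a)]
\item
\label{it:loc}%
It is invariant under idempotent completion, commutes with filtered colimits, and
takes Verdier quotient sequences to fiber sequences~\cite{Schlichting,BGT}.
\item
\label{it:heart}%
If a small stable $\infty$-category has a bounded $t$-structure with noetherian
heart, then its negative $K$-groups vanish~\cite[Thm.\,1.2]{AGH}. This applies
to~$\Db_Z(X)$.
\item
\label{it:TT}%
The spectrum $K(X\on Z)$ is the fiber of $K(X)\to K(X\smallsetminus Z)$, and $K$
satisfies descent for finite open covers~\cite[\S\S\,7--8]{TT}.
\item
\label{it:excision}%
A flat morphism $X'\to X$ of noetherian schemes which is an isomorphism over the
closed subscheme~$Z$ induces an equivalence
$\Perf_Z(X)\simeq\Perf_Z(X')$~\cite[Thm.\,2.6.3]{TT}. In particular, for a closed
point~$w$, the spectrum $K(X\on w)$ depends only on the completed local
ring~$\widehat{\cO}_{X,w}$.
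\end{enumerate}
\end{Rem}

\begin{Def}
The \emph{singularity category} of~$X$ is $\Sg(X)=\Db(X)/\Perf(X)$. For
$F\in\Db(X)$, let $\NP(F)$ be the set of points at which $F$ is not perfect,
that is, the points~$v$ such that $F\otimes\kappa(v)$ is unbounded. It is closed,
it consists of singular points of~$X$, and it depends only on the image of~$F$
in~$\Sg(X)$. For $Z\subseteq X$ closed, let $\Sg_Z(X)\subseteq\Sg(X)$ be the full
subcategory of those~$F$ with $\NP(F)\subseteq Z$.
\end{Def}

The next lemma is well known; compare~\cite[\S\,2]{Orlov11}
and~\cite{PavicShinder}. We include the argument.

\begin{Lem}
\label{lem:shift}%
Let $X$ be quasi-projective over a noetherian ring and let $Z\subseteq X$ be
closed. For $i\geq1$ there is an isomorphism, compatible with enlarging~$Z$,
\[
K_{-i}(\Sg_Z(X))\cong K_{-i-1}(X\on Z).
\]
\end{Lem}

\begin{proof}
By Remark~\ref{rem:K}\,\eqref{it:loc} and~\eqref{it:heart}, it suffices to show
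that the functor
\begin{equation}
\label{eq:dense}%
\Db_Z(X)/\Perf_Z(X)\longrightarrow\Sg_Z(X)
\end{equation}
is fully faithful and that every object of the target is a direct summand of an
object in the image. Let $j\colon U\to X$ be the open complement of~$Z$.

Choose sections $s_1,\dots,s_c$ of a line bundle~$L$ whose common zero set
is~$Z$. Let $E_r=\bigotimes_a\cone(s_a^r\colon L^{-r}\to\cO_X)$ and let $J_r$ be
the fiber of $\cO_X\to E_r$. The colimit of the duals of the~$J_r$ is the
\v{C}ech complex $j_*\cO_U$. So for $P\in\Perf(X)$ and $F\in\Db_Z(X)$ we have
\[
\colim_r\Hom(P\otimes J_r,F)=\Hom(P,j_*j^*F)=0.
\]
Hence every morphism $P\to F$ factors through some
$P\otimes E_r\in\Perf_Z(X)$. This is Verdier's criterion for~\eqref{eq:dense} to
be fully faithful.

Now let $F\in\Db(X)$ be perfect on~$U$. By~\cite[5.2.2]{TT}, the complex
$j^*(F\oplus F[1])$ is the restriction of some $P\in\Perf(X)$. Since
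$\Db(U)=\Db(X)/\Db_Z(X)$, there are morphisms $F\oplus F[1]\leftarrow F'\to P$
with cones in~$\Db_Z(X)$. The essential image of~\eqref{eq:dense} is closed under
shifts and cones, and $P$ is zero in~$\Sg(X)$. So this image contains~$F'$ and
therefore $F\oplus F[1]$.
\end{proof}

\begin{Thm}[Orlov {\cite[Thm.\,2.1]{Orlov06}}]
\label{thm:Orlov}%
Let $S$ be a regular noetherian $k$-algebra of finite dimension and let
$g_0,\dots,g_r$ be a regular sequence in~$S$, with quotient~$\bar S$. Let
$Y\subset\bbP^r_S$ be the hypersurface $\sum_l y_lg_l=0$. Let
$\pi\colon\bbP^r_{\bar S}\to\Spec\bar S$ be the projection and
$\iota\colon\bbP^r_{\bar S}\to Y$ the inclusion. Then
$\Phi=\iota_*\pi^*\colon\Db(\bar S)\to\Db(Y)$ preserves perfect complexes and
induces an equivalence $\Sg(\bar S)\simeq\Sg(Y)$. In particular, $M$ is perfect
if and only if $\Phi M$ is perfect.
\end{Thm}

\begin{Not}
\label{not:Lambda}%
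For a noetherian $k$-algebra~$R$, put $\Lambda_R=R[t]/(t^p)$. Let
$\cP(R)\subseteq\Db(\Lambda_R)$ be the full subcategory of complexes which are
perfect over~$R$. It contains $\Perf(\Lambda_R)$.

For both choices of~$H$, the algebra dual to the coalgebra~$\cO(H)$ is
$k[t]/(t^p)$. Descent along $\Spec R\to BH_R$ therefore identifies quasi-coherent
complexes on~$BH_R$ with complexes of $\Lambda_R$-modules, and pull-back
to~$\Spec R$ with the forgetful functor. Perfection can be tested after this
pull-back. Hence, naturally in~$R$,
\[
\Perf(BH_R)\simeq\cP(R)\qquad\text{and}\qquad K(BH_R)\simeq K(\cP(R)).
\]
\end{Not}

\begin{Lem}
\label{lem:continuity}%
If a noetherian $k$-algebra $R$ is a filtered colimit of noetherian
$k$-algebras~$R_\alpha$, then $K(BH_R)\simeq\colim_\alpha K(BH_{R_\alpha})$.
\end{Lem}

\begin{proof}
Call a $\Lambda_R$-module a \emph{lattice} if it is finitely generated and
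projective over~$R$. Every object of~$\cP(R)$ is represented by a bounded complex
of lattices: truncate a resolution by finite free $\Lambda_R$-modules far enough
to the left. Such a complex is given by finitely many matrices and equations, so
it descends to some~$R_\alpha$. If $M$ and~$N$ are lattices over~$R_\alpha$, a
resolution of~$M$ by finite free $\Lambda_{R_\alpha}$-modules is split
over~$R_\alpha$. It remains a resolution after any base change. Consequently each
group $\Ext^a_{\Lambda_R}(R\otimes_{R_\alpha}M,R\otimes_{R_\alpha}N)$ is the
colimit of the corresponding groups over the~$R_\beta$. So
$\cP(R)\simeq\colim_\alpha\cP(R_\alpha)$, and Remark~\ref{rem:K}\,\eqref{it:loc}
applies.
\end{proof}

%------------------------------------------------------------------------------
\section{Wild classifying stacks and hypersurfaces}
\label{se:main}%
%------------------------------------------------------------------------------

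\begin{Not}
\label{not:W}%
Let $(Q,\gm)$ be a regular local $k$-algebra, let $f_1,\dots,f_n\in\gm$ be a
regular sequence with $n\geq1$, and put $R=Q/(f_1,\dots,f_n)$ and $d=\dim R$. The
sequence $t^p,f_1,\dots,f_n$ is regular in~$Q[t]$, with quotient~$\Lambda_R$. Let
\[
W=\{\,y_0t^p+y_1f_1+\dots+y_nf_n=0\,\}\subset\bbP^n_{Q[t]}
\qquad\text{and}\qquad
\Phi\colon\Db(\Lambda_R)\to\Db(W)
\]
be the hypersurface and the functor of Theorem~\ref{thm:Orlov}. Let
$W_\infty\subset W$ be the closed subscheme $y_0=0$. A closed subset
$Z\subseteq W$ is \emph{admissible} if it consists of singular points of~$W$ and
is disjoint from~$W_\infty$. The admissible subsets form a filtered poset.
\end{Not}

\begin{Lem}
\label{lem:perfect}%
A complex $M\in\Db(\Lambda_R)$ belongs to~$\cP(R)$ if and only if $\NP(\Phi M)$
is admissible.
\end{Lem}

\begin{proof}
The scheme $W_\infty\subset\bbP^{n-1}_{Q[t]}$ is the hypersurface attached by
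Theorem~\ref{thm:Orlov} to the shorter regular sequence $f_1,\dots,f_n$
in~$Q[t]$, whose quotient is~$R[t]$. Let
$\Phi_\infty\colon\Db(R[t])\to\Db(W_\infty)$ be the corresponding functor and let
$j\colon W_\infty\to W$ be the inclusion.

The section $y_0$ is a nonzerodivisor on~$\bbP^n_{\Lambda_R}$. It is one on~$W$
too, because $y_0$ and the equation of~$W$ cut out a subscheme of codimension two
in the regular scheme~$\bbP^n_{Q[t]}$. So $W_\infty$ and $\bbP^n_{\Lambda_R}$ are
Tor-independent over~$W$, with intersection~$\bbP^{n-1}_{\Lambda_R}$. By base
change, $j^*\Phi M$ is obtained by pulling $M$ back to~$\bbP^{n-1}_{\Lambda_R}$
and pushing forward to~$W_\infty$. Flat base change along
$\bbP^{n-1}_{R[t]}\to\Spec R[t]$ then gives
\[
j^*\Phi M\simeq\Phi_\infty(M|_{R[t]}).
\]
The complexes $\Phi M$ and $j^*\Phi M$ have the same derived fibers at points
of~$W_\infty$. Hence $\NP(\Phi M)$ misses~$W_\infty$ if and only if
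$\Phi_\infty(M|_{R[t]})$ is perfect. By Theorem~\ref{thm:Orlov}, this holds if and
only if $M$ is perfect over~$R[t]$.

Finally, $M$ is perfect over~$R[t]$ if and only if it is perfect over~$R$.
Indeed, the cohomology of~$M$ is finite over~$R$, and finite Tor-dimension
over~$R[t]$ implies finite Tor-dimension over~$R$. For the converse, $M$ is the
cone of the endomorphism $t\otimes1-1\otimes t$ of $R[t]\otimes_RM$.
\end{proof}

\begin{Thm}
\label{thm:formula}%
With Notation~\ref{not:W}, for every $i>d$ there is an isomorphism
\[
K_{-i}(BH_R)\ \cong\ \colim_{Z\ \mathrm{admissible}}K_{-i-1}(W\on Z).
\]
\end{Thm}

\begin{proof}
The commutative ring $\Lambda_R$ is noetherian of dimension~$d$, so
$K_{-i}(\Lambda_R)$ and $K_{-i-1}(\Lambda_R)$ vanish. Therefore
\[
K_{-i}(BH_R)=K_{-i}(\cP(R))\cong K_{-i}\big(\cP(R)/\Perf(\Lambda_R)\big).
\]
The quotient $\cP(R)/\Perf(\Lambda_R)$ is a full subcategory
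of~$\Sg(\Lambda_R)$. By Theorem~\ref{thm:Orlov} and Lemma~\ref{lem:perfect}, the
functor~$\Phi$ identifies it with the filtered union of the
subcategories~$\Sg_Z(W)$ for $Z$ admissible. Now apply
Remark~\ref{rem:K}\,\eqref{it:loc} and Lemma~\ref{lem:shift}.
\end{proof}

\begin{Cor}
\label{cor:bound}%
We have $K_{-i}(BH_R)=0$ for all $i>d+2n$.
\end{Cor}

\begin{proof}
Since $\dim Q=d+n$, we have $\dim W\leq d+2n$. So for $i>d+2n$ the outer terms
vanish in the exact sequence
$K_{-i}(W\smallsetminus Z)\to K_{-i-1}(W\on Z)\to K_{-i-1}(W)$.
\end{proof}

To get nonvanishing, we show that a single point contributes a direct summand to
the colimit. Let $w\in W$ be the closed point which lies over the maximal ideal
$(\gm,t)$ of~$Q[t]$ and has coordinates
\[
[y_0:y_1:y_2:\dots:y_n]=[1:1:0:\dots:0].
\]

\begin{Lem}
\label{lem:summand}%
Suppose that $f_1,\dots,f_n\in\gm^2$ and that $R$ is regular away from its closed
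point. Then $K_{-i-1}(W\on w)$ is a direct summand of $K_{-i}(BH_R)$ for every
$i>d$.
\end{Lem}

\begin{proof}
In the chart $y_0=1$, the equation of~$W$ in $\Spec Q[t,y_1,\dots,y_n]$ is
$g=t^p+\sum_ly_lf_l$. A point~$v$ of this chart is a singular point of~$W$ exactly
when $g\in\gn_v^2$, where $\gn_v$ is the maximal ideal of the ambient regular
local ring at~$v$. This holds at~$w$, so $\{w\}$ is admissible.

Let $v$ be any singular point in the chart. The derivation
$\partial/\partial y_l$ maps $\gn_v^2$ into~$\gn_v$, so $f_l\in\gn_v$ for
all~$l$. It follows that $t\in\gn_v$ and then that $\sum_ly_lf_l\in\gn_v^2$. Let
$\gp$ be the image of~$v$ in~$\Spec Q$. If $\gp\neq\gm$, then
$R_\gp[t,y_1,\dots,y_n]$ is regular, so $f_1,\dots,f_n$ are linearly independent
in $\gn_v/\gn_v^2$. In that case $y_1,\dots,y_n\in\gn_v$. We have shown that every
admissible~$Z$ is contained in $Z_0\cup Z_1$, where
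\[
Z_0=\{y_1=\dots=y_n=0\}
\qquad\text{and}\qquad
Z_1=\bbP^n_{Q/\gm}\ \text{ is the fiber over }(\gm,t).
\]
The closed subset $Z\cap Z_1$ of the projective space~$Z_1$ misses the hyperplane
$y_0=0$, so it is a finite set of closed points. Since $w\notin Z_0$, the set
$Z\smallsetminus\{w\}$ is closed.

The admissible subsets containing~$w$ are cofinal. For each of them,
\[
\Perf_Z(W)=\Perf_{\{w\}}(W)\times\Perf_{Z\smallsetminus\{w\}}(W),
\]
and these decompositions are compatible with enlarging~$Z$. We conclude by
Theorem~\ref{thm:formula}.
\end{proof}

Next we identify this summand when the quadratic part of~$f_1$ is hyperbolic.

\begin{Not}
Write $x=(x_1,\dots,x_m)$, $z=(z_1,\dots,z_m)$ and $u=(u_1,\dots,u_n)$, and put
$q=\sum_jx_jz_j$. We consider the two hypersurfaces
\[
V=\Spec k[x,z,u,t]/(t^p+q)
\qquad\text{and}\qquad
T_n=\Spec k[u,t]/(t^p),
\]
and we denote the origin of each by~$0$.
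\end{Not}

The following form of the Morse lemma is valid in all characteristics.

\begin{Lem}
\label{lem:Morse}%
Let $\gn$ be the maximal ideal of $k[[x,z,u]]$ and let $\ga=(x,z)$. If
$F-q\in\gn\ga^2$, then some automorphism of $k[[x,z,u]]$ carries $F$ to~$q$.
\end{Lem}

\begin{proof}
Suppose that $F-q\in\gn^r\ga^2$ with $r\geq1$. Write
$F-q=\sum_j(a_jx_j+b_jz_j)$ with $a_j,b_j\in\gn^r\ga$. Let $\theta$ be the
continuous $k[[u]]$-algebra automorphism given by $x_j\mapsto x_j-b_j$ and
$z_j\mapsto z_j-a_j$. The map $\theta-\id$ sends $\gn^s$ into~$\gn^{s+r}$ for
all~$s$, and it sends $\ga$ into~$\gn^r\ga$. It therefore sends $\gn^r\ga^2$
into~$\gn^{2r}\ga^2$. Hence
\[
\theta(F)-q=\sum_ja_jb_j+(\theta-\id)(F-q)\ \in\ \gn^{2r}\ga^2.
\]
Repeat this with $r=1,2,4,\dots$. The composites of the automorphisms converge
$\gn$-adically to an automorphism carrying $F$ to~$q$.
\end{proof}

\begin{Lem}
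\label{lem:Knoerrer}%
For $i\geq1$ we have $K_{-i-1}(V\on0)\cong K_{-i-1}(T_n\on0)$.
\end{Lem}

\begin{proof}
Apply Theorem~\ref{thm:Orlov} to $S=k[x,u,t]$ and the regular sequence
$t^p,x_1,\dots,x_m$. It gives an equivalence $\Sg(T_n)\simeq\Sg(\bar V)$, where
\[
\bar V=\{\,z_0t^p+z_1x_1+\dots+z_mx_m=0\,\}\subset\bbP^m_S.
\]
The open subscheme $z_0\neq0$ of~$\bar V$ is~$V$. Orlov's functor commutes with
inverting any~$u_l$, and by Theorem~\ref{thm:Orlov} for $S[1/u_l]$ it preserves
and detects perfection on the locus $u_l\neq0$. So the equivalence restricts to
$\Sg_{\{0\}}(T_n)\simeq\Sg_{\{u=0\}}(\bar V)$.

Differentiating with respect to the~$x_j$ shows that a singular point of~$\bar V$
has $z_1=\dots=z_m=0$, hence lies in~$V$. Differentiating with respect to
the~$z_j$ then gives $x=0$, and so $t=0$. Thus the origin of~$V$ is the only
singular point of~$\bar V$ with $u=0$, and
$\Sg_{\{u=0\}}(\bar V)=\Sg_{\{0\}}(\bar V)$. By Lemma~\ref{lem:shift} on both
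sides, $K_{-i-1}(T_n\on0)\cong K_{-i-1}(\bar V\on0)$. The last group is
$K_{-i-1}(V\on0)$ by Remark~\ref{rem:K}\,\eqref{it:excision}.
\end{proof}

\begin{Prop}
\label{prop:local}%
The group $K_{1-r}(T_n\on0)$ is infinite for every $r$ with $1\leq r\leq n$.
\end{Prop}

\begin{proof}
Push-forward along the regular closed immersion $T_r\to T_n$, defined by
$u_{r+1}=\dots=u_n=0$, maps $\Perf_{\{0\}}(T_r)$ to $\Perf_{\{0\}}(T_n)$.
Push-forward along the flat projection $T_n\to T_r$ maps $\Perf_{\{0\}}(T_n)$ to
$\Perf_{\{0\}}(T_r)$, because it preserves finite Tor-dimension and finite length
of cohomology. The composite is the identity. So $K(T_r\on0)$ is a retract of
$K(T_n\on0)$, and we may assume that $r=n$.

For $I\subseteq[n]=\{1,\dots,n\}$, let $A_I=k[u][1/u_l:l\in I]$. By
Remark~\ref{rem:K}\,\eqref{it:TT}, the spectrum $K(T_n\on0)$ is the total fiber of
the $n$-cube $I\mapsto K(A_I[t]/(t^p))$. The ring homomorphisms
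$A_I\to A_I[t]/(t^p)\to A_I$ split this cube as
\[
K(A_I[t]/(t^p))\simeq K(A_I)\oplus N_I.
\]
For commutative rings, the groups $SK_1$ and $K_j$ for $j\leq0$ are unchanged on
dividing by a nilpotent ideal~\cite[Ch.\,IX and XII]{Bass}. Hence $\pi_jN_I=0$ for
$j\leq0$, and $\pi_1N_I$ is the group of units $1+tA_I[t]/(t^p)$.

The total fiber of an $n$-cube is the $n$-fold desuspension of its total cofiber.
As all the $N_I$ are $1$-connective, so is their total cofiber, and its first
homotopy group is
\[
C=\coker\Big(\bigoplus_{l=1}^n\pi_1N_{[n]\smallsetminus\{l\}}
\longrightarrow\pi_1N_{[n]}\Big).
\]
Thus $C$ is a direct summand of $K_{1-n}(T_n\on0)$. Taking the coefficient of~$t$
defines surjective homomorphisms $\pi_1N_I\to(A_I,+)$, natural in~$I$. They induce
a surjection from~$C$ onto $A_{[n]}\big/\sum_lA_{[n]\smallsetminus\{l\}}$. This
$k$-vector space has as a basis the monomials $u_1^{-e_1}\cdots u_n^{-e_n}$ with
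all $e_l\geq1$, so it is infinite.
\end{proof}

\begin{Thm}
\label{thm:main}%
Let $(Q,\gm)$ be the local ring of $k[x_1,z_1,\dots,x_m,z_m]$ at the origin. Let
$f_1,\dots,f_n\in\gm^2$ be a regular sequence with $f_1\equiv q$ modulo~$\gm^3$.
Suppose that $R=Q/(f_1,\dots,f_n)$ is regular away from its closed point, and let
$d=2m-n$ be its dimension. Then, for every $i>d$, the group $K_{-i-1}(T_n\on0)$ is
a direct summand of $K_{-i}(BH_R)$. In particular $K_{-i}(BH_R)$ is infinite for
$d<i\leq n-2$.
\end{Thm}

\begin{proof}
In the chart $y_0=1$ of~$W$, put $u_1=y_1-1$ and $u_l=y_l$ for $l\geq2$. Then
\[
\widehat{\cO}_{W,w}=k[[x,z,u,t]]/(t^p+F),
\qquad\text{where}\qquad
F=f_1+\sum_{l=1}^nu_lf_l.
\]
The series $F$ satisfies the hypothesis of Lemma~\ref{lem:Morse}. So
$\widehat{\cO}_{W,w}\cong\widehat{\cO}_{V,0}$. By
Remark~\ref{rem:K}\,\eqref{it:excision} and Lemma~\ref{lem:Knoerrer}, we get for
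$i\geq1$
\[
K_{-i-1}(W\on w)\cong K_{-i-1}(V\on0)\cong K_{-i-1}(T_n\on0).
\]
The first claim now follows from Lemma~\ref{lem:summand}. The second follows from
Proposition~\ref{prop:local} with $r=i+2$.
\end{proof}

%------------------------------------------------------------------------------
\section{Applications}
\label{se:appl}%
%------------------------------------------------------------------------------

\begin{proof}[Proof of Theorem~\ref{thm:artin}]
The $2m$ quadrics $x_jz_j$ and $x_j^2+z_j^2$ vanish simultaneously only at the
origin. So they form a regular sequence in the local ring~$Q$, and $R$ is the
artinian quotient. Replacing the generator $x_1z_1$ by $f_1=\sum_jx_jz_j$ does not
change the ideal. Theorem~\ref{thm:main} applies with $n=2m$ and $d=0$.
\end{proof}

For Theorem~\ref{thm:unbounded} we need a supply of domains to which
Theorem~\ref{thm:main} applies. From here until Example~\ref{exa:orbifold}, the
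field~$k$ is algebraically closed.

\begin{Lem}
\label{lem:Bertini}%
Let $d,n\geq1$ with $d+n=2m$ even. There is a finitely generated $k$-domain
$A=k[x,z]/(f_1,\dots,f_n)$ of dimension~$d$, normal if $d\geq2$, whose local ring
at the origin satisfies the hypotheses of Theorem~\ref{thm:main}.
\end{Lem}

\begin{proof}
Let $L\subset k[x,z]$ be the span of the monomials of degrees two and three. The
linear system~$L$ defines an immersion of $\bbA^{2m}\smallsetminus\{0\}$ into
projective space: where a coordinate~$\xi$ is nonzero, every coordinate~$\eta$ is
the ratio of $\xi^2\eta\in L$ and $\xi^2\in L$. By Bertini's
theorems~\cite[Thm.\,6.3]{Jouanolou}, general $f_1,\dots,f_n\in L$ cut out a
smooth irreducible variety of dimension~$d$ in $\bbA^{2m}\smallsetminus\{0\}$. The
quadratic part of a general~$f_1$ is nondegenerate, so it becomes~$q$ after a
linear change of coordinates.

Every irreducible component of~$\Spec A$ has dimension at least $d\geq1$, so the
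origin is not a component. Hence $\Spec A$ is irreducible of dimension~$d$, and it
is a complete intersection. Being Cohen--Macaulay and smooth away from the origin,
it is reduced. If $d\geq2$ it is normal by Serre's criterion.
\end{proof}

\begin{Exa}
\label{exa:variety}%
Let $i>d\geq1$. Take $n\geq i+2$ in Lemma~\ref{lem:Bertini}. By
Theorem~\ref{thm:main} and Lemma~\ref{lem:continuity}, some affine open
neighborhood~$Y$ of the origin in~$\Spec A$ has $K_{-i}(BH\times Y)\neq0$. So
Weibel's bound fails by an arbitrarily large amount over integral curves and over
normal surfaces of finite type.
\end{Exa}

We now put infinitely many of these singularities on one noetherian scheme. The
construction and the lemma which follows it are due to Hochster~\cite{Hochster}.
We give the proof in the case at hand.

\begin{Cons}
\label{cons:Hochster}%
Fix $d\geq1$ and integers $1\leq n_1<n_2<\cdots$ of the same parity as~$d$. Let
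$A_j$ be the domain given by Lemma~\ref{lem:Bertini} for $d$ and~$n_j$, and let
$\gm_j\subset A_j$ be the ideal of the origin. For a finite set~$J$ of positive
integers put $A_J=\bigotimes_{j\in J}A_j$, the tensor product being over~$k$, and
let $A_\infty$ be the union of the~$A_J$. Since $k$ is algebraically closed,
$A_\infty$ is a domain and the ideals $\gp_j=\gm_jA_\infty$ are prime. Observe
that
\begin{equation}
\label{eq:disjoint}%
A_J\cap\gp_j=0\qquad\text{for }j\notin J.
\end{equation}
Let $\Sigma=A_\infty\smallsetminus\bigcup_j\gp_j$ and $R=\Sigma^{-1}A_\infty$.
\end{Cons}

\begin{Lem}
\label{lem:Hochster}%
The ring $R$ is a noetherian domain of dimension~$d$. It is locally a complete
intersection, and it is normal if $d\geq2$.
\end{Lem}

\begin{proof}
We claim that an ideal $I\subseteq A_\infty$ which is contained in no~$\gp_j$
meets~$\Sigma$. Choose $0\neq a\in I$ and a nonempty finite~$J$ with $a\in A_J$.
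By prime avoidance there is $b\in I$ outside $\bigcup_{j\in J}\gp_j$. Say
$b\in A_{J'}$ with $J'\supseteq J$ finite. For each $j\in J'$, one of $a$ and~$b$
lies outside~$\gp_j$, by the choice of~$b$ or by~\eqref{eq:disjoint}. So at most
one $\lambda\in k$ has $a+\lambda b\in\gp_j$. As $k$ is infinite, some
$a+\lambda b$ lies outside $\gp_j$ for all $j\in J'$. It is a nonzero element
of~$A_{J'}$, so it lies in~$\Sigma$ by~\eqref{eq:disjoint}. This proves the claim.

The maximal ideals of~$R$ are therefore the ideals~$\gp_jR$. The local ring
at~$\gp_jR$ is the local ring at the origin of $A_j\otimes_kL_j$, where $L_j$ is
the fraction field of $\bigotimes_{l\neq j}A_l$. It is a noetherian complete
intersection of dimension~$d$, and it is normal if $d\geq2$ because $k$ is
perfect. By~\eqref{eq:disjoint}, a nonzero element of~$R$ lies in only finitely
many maximal ideals. A ring with this property whose localizations at maximal
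ideals are noetherian is itself noetherian~\cite[Ch.\,7, Ex.\,9]{AM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Let $R$ be the ring of Construction~\ref{cons:Hochster} and let $i>d$. Choose~$j$
with $n_j\geq i+2$ and put $R_j=(A_j)_{\gm_j}$. By Theorem~\ref{thm:main} we have
$K_{-i}(BH_{R_j})\neq0$. It remains to see that this group injects into
$K_{-i}(BH_R)$.

By~\eqref{eq:disjoint}, the set $A_j\smallsetminus\gm_j$ is contained
in~$\Sigma$. So $R$ is the filtered union of the noetherian $R_j$-algebras
\[
R_{J,s}=(R_j\otimes_kA_{J\smallsetminus\{j\}})[1/s],
\qquad j\in J,\quad s\in A_J\cap\Sigma.
\]
Since $s\notin\gp_j$, the image of~$s$ in
$A_J/\gm_jA_J=A_{J\smallsetminus\{j\}}$ is nonzero. This ring is a finitely
generated domain over the algebraically closed field~$k$, so it has a $k$-point at
which that image does not vanish. Evaluation at such a point is an $R_j$-algebra
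homomorphism $R_j\otimes_kA_{J\smallsetminus\{j\}}\to R_j$ which sends~$s$ to a
unit. It extends to a retraction of $R_j\to R_{J,s}$. Hence each map
$K_{-i}(BH_{R_j})\to K_{-i}(BH_{R_{J,s}})$ is injective, and we conclude by
Lemma~\ref{lem:continuity}.
\end{proof}

\begin{Exa}
\label{exa:orbifold}%
Let $R$ be as in Theorem~\ref{thm:unbounded}, and let a generator of $H=\bbZ/p$
act on~$\bbA^2_R$ by $(a,b)\mapsto(a+b,b)$. The Deligne--Mumford stack
$\cX=[\bbA^2_R/H]$ is noetherian and integral of dimension $d+2$, and its generic
stabilizer is trivial. The zero section and the projection make $K(BH_R)$ a
retract of~$K(\cX)$. So $K_{-i}(\cX)\neq0$ for all $i>d$. The same device applies
to the varieties of Example~\ref{exa:variety}.
\end{Exa}

We return to an arbitrary field~$k$ of characteristic~$p$.

\begin{proof}[Proof of Theorem~\ref{thm:equivariant}]
We use Nagata's theorem: $G$ is linearly reductive if and only if $G^0$ is of
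multiplicative type and the order of $G/G^0$ is prime
to~$p$~\cite[IV, \S\,3, 3.6]{DG}. We also use that a connected affine group scheme
of finite type over~$\bar k$ which contains no copy of~$\alpha_p$ is
diagonalizable~\cite[IV, \S\,3, 3.7]{DG}.

Suppose that \eqref{it:lr} holds and let $X$ be as in~\eqref{it:weibel}. The stack
$[X/G]$ is noetherian, has affine diagonal and is covered by~$X$. Its stabilizers
are subgroups of base changes of~$G$, so they are nice. Thus \eqref{it:weibel} is
the theorem of~\cite{BKRS} recalled in the Introduction. Clearly \eqref{it:weibel}
implies \eqref{it:bounded} and~\eqref{it:one}.

Suppose now that $G$ is not linearly reductive. We claim that $G_{\bar k}$
contains a subgroup $H$ isomorphic to $\alpha_p$ or to~$\bbZ/p$. If it contains
no~$\alpha_p$, then $G^0_{\bar k}$ is diagonalizable, and so $p$ divides the order
of $G(\bar k)/G^0(\bar k)$. The abelian group $G^0(\bar k)$ is uniquely
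$p$-divisible, so $H^2(\bbZ/p,G^0(\bar k))=0$ for any action. Hence an element of
order~$p$ in the quotient lifts to an element of order~$p$ in~$G(\bar k)$. This
proves the claim. The embedding of~$H$ is defined over a finite extension~$k'$
of~$k$.

Let $R$ be a noetherian $k'$-algebra, and let $G$ act on
\[
X=(G_{k'}/H)\times_{k'}\Spec R
\]
through the first factor. Since $H$ is finite, $X$ is affine and of finite type
over~$R$, and $[X/G]\simeq BH_R$. Given $i\geq1$, take for~$R$ the ring of
Theorem~\ref{thm:artin} over~$k'$, with $2m-2\geq i$. Then $X$ is of finite type
over~$k$ and of dimension $\dim G$, and $K^G_{-i}(X)\neq0$. So \eqref{it:one}
fails. Taking for~$R$ the ring of Theorem~\ref{thm:unbounded} over~$\bar k$ shows
that \eqref{it:bounded} fails.
\end{proof}

Weibel's conjecture also predicts homotopy invariance in low degrees, and
\cite[Thm.\,D]{BKRS} proves this for nice stacks. Our last result shows that it
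fails in all the examples $BH_R$ above. It also shows that their new classes
disappear on inverting~$p$.

\begin{Prop}
\label{prop:torsion}%
Let $R$ be a noetherian $k$-algebra of finite dimension and let $i>\dim R$. Then
$K_{-i}(BH_R)$ is killed by~$p$. If it is nonzero, then the pull-back
$K_{-i}(BH_R)\to K_{-i}(BH_R\times\bbA^1)$ is not surjective.
\end{Prop}

\begin{proof}
The regular representation of~$H$ has a filtration with $p$ trivial
one-dimensional quotients. So tensoring with it induces multiplication by~$p$
on~$K(BH_R)$. This functor is pull-back followed by push-forward along
$\Spec R\to BH_R$, and $K_{-i}(R)=0$. The first claim follows.

Define $h\colon\cP(R)\to\cP(R[\lambda])$ by extension of scalars followed by
restriction along the $R[\lambda]$-algebra endomorphism $t\mapsto\lambda t$
of~$\Lambda_{R[\lambda]}$. Specializing at $\lambda=1$ turns~$h$ into the identity.
Specializing at $\lambda=0$ turns it into a functor which factors
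through~$\Perf(R)$, and which therefore induces zero on~$K_{-i}$. If the pull-back
is surjective, the two specializations agree on $K_{-i}(BH_{R[\lambda]})$. Then
$K_{-i}(BH_R)=0$.
\end{proof}

\begin{Rem}
Three questions are not settled here. We do not know whether a single wild
Deligne--Mumford stack of finite type over a field can have $K$-theory unbounded
below; by Corollary~\ref{cor:bound} this does not happen for $BH_R$ with $R$ an
artinian complete intersection. We do not know whether Weibel's bound holds for
the homotopy $K$-theory of all wild stacks. Finally, the best bound in
Corollary~\ref{cor:bound} grows linearly with~$n$, by Theorem~\ref{thm:main}, but
we have not determined it exactly.
\end{Rem}

%------------------------------------------------------------------------------
\end{document}
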